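\documentclass[final,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Dia}{\Diamond}
\newcommand{\Vone}{\mathcal V_1}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\up}{\mathord{\uparrow}}

\journal{Preprint}

\begin{document}

\begin{frontmatter}

\title{A counting proof of the classification of finite posets whose probabilistic powerdomains are RB-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kou and Lyu proved that the probabilistic powerdomain of a finite nonempty poset is an RB-domain exactly when the poset is a rooted tree. We give a short, self-contained proof in which their convex geometry and measure theory are replaced by a count on a finite grid. The essential case is the four-point diamond. A linear inequality, summed over a cube, shows that a monotone map close to the identity takes incomparable values at many pairs of grid points. Each such pair forces a short run of equal values in a column of the grid. If the map had finite image, counting these runs would bound the harmonic series.
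\end{abstract}

\end{frontmatter}

\section{Introduction}

The probabilistic powerdomain of Jones and Plotkin \cite{JonesPlotkin1989} models random choice in domain theory, and for a long time it was not known whether it preserves RB-domains. Jung and Tix settled the case of finite trees positively \cite{JungTix1998}, but even the four-point diamond \(\Dia\) remained open; see also Goubault-Larrecq \cite{GoubaultLarrecq2012}. Chen, Kou and Lyu \cite{CKLFinite} recently gave the answer for every finite nonempty poset \(P\). Writing \(\Vone(P)\) for the probability vectors on \(P\) in the stochastic order, their theorem reads
\[
\boxed{
\Vone(P)\text{ is an RB-domain}
\quad\Longleftrightarrow\quad
P\text{ has a least element and its Hasse graph is a tree.}}
\]

Our aim is an elementary proof of this theorem. The difficulty lies in excluding a cycle in the Hasse graph. In \cite{CKLFinite}, a cycle is shown to make the order cone non-simplicial, so that the identity matrix lies outside an associated cone of matrices. Lipschitz epigraphs, Rademacher's theorem and integration by parts then show that the averaged derivative of every finite-valued monotone map lies inside that cone. This argument covers all non-simplicial proper cones, which is more than the classification requires.

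Two later papers are close to ours. Chen \cite{ChenNote} extended the classification to all nonempty dcpos by retracting onto \(\Dia\), quoting the diamond case from \cite{CKLFinite}. Abbadini \cite{Abbadini} proved that a domain of formal squares is not an RB-domain, which separates FS-domains from RB-domains independently of \cite{CKLDisk}. His order cone is linearly isomorphic to that of \(\Vone(\Dia)\), and his proof rests on total variation and a Minkowski-content slicing estimate.

The new part of the present paper is the treatment of the diamond. Let \(f\) be a monotone self-map of \(\Vone(\Dia)\) close to the identity, and restrict it to a cubical grid of side \(2n\). Summing one linear inequality shows that, for each step \(k\le n\), at least \(kn^2/45\) pairs of points \(x+ke_1\), \(x+ke_2\) have incomparable images. In each such pair, the value at the first point occurs fewer than \(2k\) times in its column. Adding over \(k\) with suitable weights shows that \(f\) takes at least
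\[
        \frac1{360}\left(\frac12+\frac13+\cdots+\frac1{n+1}\right)
\]
values, for every \(n\). No measure, derivative, separation theorem or compactness argument is involved.

The sum over the grid is a discrete counterpart of the integration by parts in \cite{CKLFinite}, and comparability of nearby values is also exploited in \cite[Section~5]{Abbadini}. The steps outside Section~\ref{sec:grid} are known. We credit them where they occur and include their short proofs, so that the argument depends on none of the papers above.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:least} disposes of posets without a least element. Section~\ref{sec:diamond} passes to the diamond and makes the RB approximation uniform. Section~\ref{sec:grid} contains the counting argument. Section~\ref{sec:classification} adds the tree case and concludes.

\section{Deflations and finite probability valuations}\label{sec:prelim}

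\subsection{Domain-theoretic conventions}

For dcpos and Scott-continuous maps we refer to \cite{AbramskyJung1994}. A \emph{deflation} is a Scott-continuous self-map of a dcpo that lies below the identity and takes finitely many values. As in \cite{CKLFinite}, a pointed dcpo is an \emph{RB-domain} if its identity is the pointwise supremum of a directed family of deflations. Our proof of necessity never uses pointedness, so the theorem also holds if that requirement is dropped.

\subsection{The stochastic order}

Let \(P\) be a finite nonempty poset. For \(p\in\R^P\) and \(U\subseteq P\), put \(p(U)=\sum_{x\in U}p_x\). Then \(\Vone(P)\) is the set of all \(p\in\R_{\ge0}^P\) with \(p(P)=1\), ordered by
\[
        p\sle q\quad\Longleftrightarrow\quad p(U)\le q(U)\text{ for all upper sets }U\subseteq P.
\]
We write \(\delta_x\) for the unit mass at \(x\), and \(\up x=\{y\in P:x\le y\}\). Each coordinate is a difference of the masses of two upper sets:
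\begin{equation}\label{eq:coordinate}
        p_x=p(\up x)-p(\up x\setminus\{x\}).
\end{equation}

\begin{lemma}[Directed suprema]\label{lem:sup}
Every directed set \(A\subseteq\Vone(P)\) has a supremum \(q\), and \(q(U)=\sup_{p\in A}p(U)\) for all upper sets \(U\).
\end{lemma}

\begin{proof}
For each upper set \(U\), the bounded increasing net \((p(U))_{p\in A}\) converges to its supremum. By \eqref{eq:coordinate}, the coordinates converge too. Their limits form a probability vector \(q\) satisfying the formula, and the formula makes \(q\) the least upper bound of \(A\).
\end{proof}

\subsection{Hasse graphs}

We write \(x\prec y\), and call \(x\) a \emph{lower cover} of \(y\), if \(x<y\) and nothing lies strictly between them. The \emph{Hasse graph} is the undirected graph on \(P\) with one edge for each such pair.

\begin{lemma}[Trees and lower covers]\label{lem:covers}
Suppose that \(P\) has a least element \(\bot\). Its Hasse graph is a tree if and only if no element has two distinct lower covers.
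\end{lemma}

\begin{proof}
Every element except \(\bot\) has a lower cover, and descending along lower covers leads to \(\bot\). So the graph is connected, and it is a tree exactly when it has \(|P|-1\) edges. Counting edges by their upper ends, this means that each \(x\ne\bot\) has just one lower cover.
\end{proof}

\section{The missing-root obstruction}\label{sec:least}

The following observation is \cite[Proposition~3.1]{CKLFinite}.

\begin{proposition}[A deflation forces a least element]\label{prop:least}
If \(\Vone(P)\) has a deflation, then \(P\) has a least element.
\end{proposition}

\begin{proof}
Otherwise \(P\) has distinct minimal elements \(a,b\). Let \(p=s\delta_a+(1-s)\delta_b\) with \(s\in[0,1]\), and let \(q\sle p\). The upper sets \(P\setminus\{a\}\) and \(P\setminus\{b\}\) give \(q_a\ge s\) and \(q_b\ge1-s\), so \(q=p\). A deflation therefore fixes each of these infinitely many vectors \(p\), which is impossible.
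\end{proof}

\section{The diamond retract and uniform RB approximation}\label{sec:diamond}

\subsection{Reduction to the diamond}

Let \(\Dia=\{\bot,a,b,\top\}\), where \(\bot\) is least, \(\top\) is greatest, and \(a,b\) are incomparable. The next lemma is the finite case of Chen's reduction \cite[Section~3.2]{ChenNote}.

\begin{lemma}[Diamond retract]\label{lem:retract}
Suppose that \(P\) has a least element and that its Hasse graph is not a tree. If \(\Vone(P)\) is an RB-domain, then so is \(\Vone(\Dia)\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:covers}, some element of \(P\), which we name \(\top\), has distinct lower covers \(a,b\). These are incomparable, so together with the least element \(\bot\) we obtain an order embedding \(\iota:\Dia\to P\). Define \(\pi:P\to\Dia\) by letting \(\pi(x)\) be the supremum in \(\Dia\) of \(\{y\in\{a,b\}:y\le x\}\). Then \(\pi\) is monotone and \(\pi\iota=\id\).

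A monotone map \(\varphi\) between finite posets acts on probability vectors by \((\varphi_*p)(U)=p(\varphi^{-1}(U))\). Preimages of upper sets are upper, so \(\varphi_*\) is Scott-continuous by Lemma~\ref{lem:sup}. Hence a directed family of deflations \(r_i\) on \(\Vone(P)\) with supremum \(\id\) gives a directed family of deflations \(\pi_*r_i\iota_*\) on \(\Vone(\Dia)\) with supremum \(\pi_*\iota_*=\id\).
\end{proof}

\subsection{Coordinates and uniform approximation}

Recording the masses of \(a,b,\top\), in this order, we identify
\[
        \Vone(\Dia)=\{x\in\R^3_{\ge0}:x_1+x_2+x_3\le1\}.
\]
The four nonempty proper upper sets of \(\Dia\) have masses
\begin{equation}\label{eq:forms}
        x_3,\qquad x_1+x_3,\qquad x_2+x_3,\qquad x_1+x_2+x_3.
\end{equation}
Thus \(x\sle y\) means that none of these linear forms decreases from \(x\) to \(y\). We use the same rule to order all of \(\R^3\). This order is invariant under translations and positive scalings, and the standard basis satisfies
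\begin{equation}\label{eq:basis}
        0\sle e_1\sle e_3,\qquad 0\sle e_2\sle e_3.
\end{equation}

Pointwise approximation is made uniform by testing on a finite set, as in \cite[Section~4]{Abbadini}.

\begin{lemma}[Uniform approximation]\label{lem:uniform}
If \(\Vone(\Dia)\) is an RB-domain and \(\varepsilon>0\), then some deflation \(f\) satisfies \(\|f(x)-x\|_\infty\le\varepsilon\) for all \(x\in\Vone(\Dia)\).
\end{lemma}

\begin{proof}
Put \(\eta=\varepsilon/4\), and let \(G=\Vone(\Dia)\cap\eta\mathbb Z^3\), a finite set. By Lemma~\ref{lem:sup} and directedness, a single deflation \(f\) satisfies \(f(g)(U)\ge g(U)-\eta\) for all \(g\in G\) and all upper sets \(U\). Given \(x\), round its three coordinates down to obtain \(g\in G\). By \eqref{eq:forms} we have \(g\sle x\), and for every upper set \(U\),
\[
        x(U)-4\eta\le g(U)-\eta\le f(g)(U)\le f(x)(U)\le x(U).
\]
So all the numbers \(x(U)-f(x)(U)\) lie in \([0,\varepsilon]\). By \eqref{eq:coordinate}, each coordinate of \(x-f(x)\) is a difference of two of them.
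\end{proof}

\section{The finite-grid obstruction}\label{sec:grid}

\subsection{A four-point inequality}

\begin{lemma}[Four-point inequality]\label{lem:four}
Let \(u,v,w,z\in\R^3\) satisfy \(w\sle u\sle z\) and \(w\sle v\sle z\). If \(u\) and \(v\) are comparable, then
\[
        u_1+v_2+w_3\le z_1+z_2+z_3.
\]
\end{lemma}

\begin{proof}
We use the forms \eqref{eq:forms}. If \(u\sle v\), then
\[
        u_1+w_3+v_2\le u_1+u_3+v_2\le v_1+v_3+v_2\le z_1+z_2+z_3.
\]
If \(v\sle u\), then
\[
        v_2+w_3+u_1\le v_2+v_3+u_1\le u_2+u_3+u_1\le z_1+z_2+z_3.\qedhere
\]
\end{proof}

For \(k>0\) and \((w,u,v,z)=(x,\,x+ke_1,\,x+ke_2,\,x+ke_3)\), the inequality fails by exactly \(k\). We shall see that it still fails on average after applying a map close to the identity.

\subsection{Counting the values of a monotone map}

\begin{proposition}[Finite-grid obstruction]\label{prop:grid}
Let \(f:\Vone(\Dia)\to\Vone(\Dia)\) be monotone, with \(\|f(x)-x\|_\infty\le1/100\) for all \(x\). Then \(f\) has infinite image.
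\end{proposition}

\begin{proof}
Suppose that \(f\) takes only \(N\) values. Fix an integer \(n\ge1\), and put
\[
        C=\{1,\ldots,n\}^3,\qquad B=\{1,\ldots,2n\}^3.
\]
For \(x\in B\), the point \(x/(6n)\) lies in \(\Vone(\Dia)\), and we write
\[
        F(x)=f\Bigl(\frac{x}{6n}\Bigr)=\frac{x}{6n}+E(x).
\]
The map \(F\) is monotone for \(\sle\), its coordinates lie in \([0,1]\), and \(\|E(x)\|_\infty\le1/100\). For \(k\in\{1,\ldots,n\}\), let
\[
        X_k=\{x\in C:F(x+ke_1)\text{ and }F(x+ke_2)\text{ are incomparable}\}.
\]

\medskip\noindent\emph{Step 1: there are many incomparable pairs.}
Fix \(k\), and for \(x\in C\) put
\[
        D(x)=F_1(x+ke_1)+F_2(x+ke_2)+F_3(x)-(F_1+F_2+F_3)(x+ke_3).
\]
We always have \(D(x)\le3\). If \(x\notin X_k\), then \(D(x)\le0\), by \eqref{eq:basis}, monotonicity and Lemma~\ref{lem:four}. On the other hand,
\[
        D(x)=\frac{k}{6n}+E_1(x+ke_1)+E_2(x+ke_2)+E_3(x)-(E_1+E_2+E_3)(x+ke_3).
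\]
Five of the six error terms have a shifted argument, and without the shifts the six would cancel. The symmetric difference of \(C\) and \(C+ke_i\) has \(2kn^2\) points, so removing one shift changes the sum over \(C\) by at most \(2kn^2/100\). Therefore
\begin{equation}\label{eq:many}
        3|X_k|\ \ge\ \sum_{x\in C}D(x)\ \ge\ n^3\cdot\frac{k}{6n}-5\cdot\frac{2kn^2}{100}\ =\ \frac{kn^2}{15}.
\end{equation}

\medskip\noindent\emph{Step 2: an incomparable pair forces a short run.}
Divide \(B\) into its \(4n^2\) columns parallel to \(e_3\), and divide each column into classes according to the value of \(F\). Call these classes \emph{runs}, and let \(\ell(p)\) be the number of points in the run containing \(p\). We claim that
\begin{equation}\label{eq:short}
        \ell(x+ke_1)<2k\qquad\text{for all }x\in X_k.
\end{equation}
Put \(p=x+ke_1\) and \(q=x+ke_2\). For \(j\ge k\), \eqref{eq:basis} gives
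\[
        p-je_3\ \sle\ x\ \sle\ q\ \sle\ x+je_3\ \sle\ p+je_3.
\]
So every point of the column of \(p\) at distance at least \(k\) from \(p\) is comparable with \(q\). Its value is then comparable with \(F(q)\), and hence differs from \(F(p)\). This leaves at most \(2k-1\) points for the run of \(p\), proving \eqref{eq:short}.

\medskip\noindent\emph{Step 3: counting the runs.}
Each run contributes \(1\) to \(\sum_{p\in B}1/\ell(p)\), and each column contains at most \(N\) runs, so this sum is at most \(4Nn^2\). By \eqref{eq:many} and \eqref{eq:short}, for each \(k\le n\) at least \(kn^2/45\) points \(p\in B\) satisfy \(\ell(p)<2k\). Multiply these bounds by the telescoping weights \(\frac1{k(k+1)}=\frac1k-\frac1{k+1}\) and add:
\[
        \frac{n^2}{45}\sum_{k=1}^n\frac1{k+1}
        \ \le\ \sum_{p\in B}\ \sum_{\ell(p)/2<k\le n}\frac1{k(k+1)}
        \ \le\ \sum_{p\in B}\frac2{\ell(p)}
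        \ \le\ 8Nn^2.
\]
Thus \(\sum_{k=1}^n1/(k+1)\le360N\) for every \(n\), contrary to the divergence of the harmonic series.
\end{proof}

\section{Proof of the theorem}\label{sec:classification}

\subsection{Posets with a Hasse cycle}

\begin{theorem}[Cycle obstruction]\label{thm:cycle}
If a finite poset \(P\) has a least element and its Hasse graph is not a tree, then \(\Vone(P)\) is not an RB-domain.
\end{theorem}

\begin{proof}
Otherwise \(\Vone(\Dia)\) is an RB-domain by Lemma~\ref{lem:retract}, and Lemma~\ref{lem:uniform} gives a deflation within \(1/100\) of the identity. Since a deflation is monotone and has finite image, this contradicts Proposition~\ref{prop:grid}.
\end{proof}

\subsection{Trees and the classification}

The positive case, and the use of the masses \(p(\up x)\) as coordinates, go back to Jung and Tix \cite[Theorem~13]{JungTix1998}; for the normalized powerdomain see \cite[Lemma~6.8]{GoubaultLarrecq2012}. The deflations can be obtained by rounding these masses down.

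\begin{proposition}[Tree case]\label{prop:tree}
If a finite poset \(P\) has a least element \(\bot\) and its Hasse graph is a tree, then \(\Vone(P)\) is an RB-domain.
\end{proposition}

\begin{proof}
The least element of \(\Vone(P)\) is \(\delta_\bot\). By Lemma~\ref{lem:covers}, the elements below any given element of \(P\) form a chain. Hence every upper set is the disjoint union of the sets \(\up x\), where \(x\) ranges over its minimal elements. In particular, the masses \(t(x)=p(\up x)\) determine the stochastic order, and \(p_x=t(x)-\sum_{y\succ x}t(y)\). Conversely, if \(t:P\to[0,1]\) satisfies
\begin{equation}\label{eq:tails}
        t(\bot)=1,\qquad \sum_{y\succ x}t(y)\le t(x)\quad(x\in P),
\end{equation}
then the same formula defines a nonnegative vector \(p\), and induction from the leaves gives \(p(\up x)=t(x)\) for all \(x\). We may thus identify \(\Vone(P)\) with the functions satisfying \eqref{eq:tails}. The order is pointwise, and so are directed suprema, by Lemma~\ref{lem:sup}.

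For \(0<s\le1\), let \(\varphi_n(s)\) be the largest integer multiple of \(2^{-n}\) strictly less than \(s\), and put \(\varphi_n(0)=0\). Define
\[
        r_n(t)(\bot)=1,\qquad r_n(t)(x)=\varphi_n(t(x))\quad(x\ne\bot).
\]
The sum \(\sum_{y\succ x}\varphi_n(t(y))\) is either \(0\) or a multiple of \(2^{-n}\) strictly less than \(t(x)\). It is therefore at most \(\varphi_n(t(x))\), so \(r_n(t)\) satisfies \eqref{eq:tails}. The map \(\varphi_n\) has finite image and lies below the identity. It preserves nonempty suprema, because a number is strictly less than \(\sup S\) exactly when it is strictly less than some member of \(S\). Hence \(r_n\) is a deflation. Finally, \(s-2^{-n}\le\varphi_n(s)\le\varphi_{n+1}(s)\), so the maps \(r_n\) increase to the identity.
\end{proof}

\begin{theorem}[Classification, Chen--Kou--Lyu \cite{CKLFinite}]\label{thm:main}
For a finite nonempty poset \(P\), the dcpo \(\Vone(P)\) is an RB-domain precisely when \(P\) has a least element and its undirected Hasse graph is a tree.
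\end{theorem}

\begin{proof}
The two conditions are necessary by Proposition~\ref{prop:least} and Theorem~\ref{thm:cycle}, and sufficient by Proposition~\ref{prop:tree}.
\end{proof}

\begin{corollary}[Failure of preservation \cite{CKLFinite}]
The class of RB-domains is not closed under the probabilistic powerdomain.
\end{corollary}

\begin{proof}
Being finite and pointed, \(\Dia\) is an RB-domain. By Theorem~\ref{thm:cycle}, \(\Vone(\Dia)\) is not.
\end{proof}

\end{document}
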